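\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{notation}[definition]{Notation}
\newtheorem{claim}[definition]{Claim}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bk}{\mathfrak{b}_\kappa}
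\newcommand{\ch}{\mathsf{CH}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\sq}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[The Strong Polarized Relation at Successor Cardinals]{The Continuum Hypothesis and the Strong Polarized Relation at Successor Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Continuum Hypothesis refutes the \emph{strong polarized relation} $\binom{\om_2}{\om_1}\to\binom{\om_2}{\om_1}_2$, whatever the value of $2^{\om_1}$. More generally, if $\ka=\lam^+=2^\lam$, then some coloring of $\ka\times\ka^+$ takes all of $\ka^+$ many colors on every rectangle of full size. Erd\H{o}s, Hajnal and Rado obtained the negative relation from $2^\ka=\ka^+$. Whether the positive relation can hold at a successor cardinal has been an open problem.

The proof divides according to the bounding number $\bk$. If $\bk=\ka^+$, we pull back a coloring of $\ka^+$ along the collapses of small models, and this works at every regular uncountable $\ka$. If $\bk>\ka^+$, we color each row with anticipation of the sets of columns which it will have to split. We also show that no $\ka$-c.c.\ forcing can restore the positive relation, and that with countably many colors it fails at every successor cardinal in $\zfc$. The case of two colors in an arbitrary model of $2^\lam>\lam^+$ remains open.
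\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a Ramsey property of a pair of consecutive cardinals. The \emph{strong polarized relation} at $\ka$ says that every $2$-coloring of $\ka\times\ka^+$ is constant on a rectangle whose sides have sizes $\ka$ and $\ka^+$. It fails if $2^\ka=\ka^+$. When $\ka$ is $\om$, or supercompact, or a suitable singular cardinal, it can be forced by making $2^\ka$ large. It has been open whether this can be done for a successor cardinal, and in particular for $\om_1$.

One would expect to work as with the generalized forms of Martin's Axiom, keeping $\ch$ and enlarging $2^{\om_1}$. Our main result is that no such construction can succeed. (The notation is explained below.)

\begin{theorem}\label{thm:main}
Suppose that $\lam$ is an infinite cardinal and $\ka=\lam^+=2^\lam$. Then
$$
\binom{\ka^+}{\ka}\nrightarrow\sq{\ka^+}{\ka}_{\ka^+}.
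$$
In particular, $\ch$ implies $\binom{\om_2}{\om_1}\nrightarrow\binom{\om_2}{\om_1}_2$.
\end{theorem}

It does not help to force Martin's Axiom afterwards:

\begin{theorem}\label{thm:cc}
Suppose that $\ka=\lam^+=2^\lam$. Then $\binom{\ka^+}{\ka}\nrightarrow\binom{\ka^+}{\ka}_2$ holds in every $\ka$-c.c.\ forcing extension.
\end{theorem}

With infinitely many colors, the same method needs no hypothesis on cardinal arithmetic:

\begin{theorem}\label{thm:omega}
For every infinite successor cardinal $\ka$, $\binom{\ka^+}{\ka}\nrightarrow\binom{\ka^+}{\ka}_\om$.
\end{theorem}

These theorems leave one case of the problem undecided. We do not know whether the relation for finitely many colors can hold at $\lam^+$ in some model of $2^\lam>\lam^+$ which is not covered by Theorem \ref{thm:cc}.

We now give the definitions and describe the earlier work. We think of a coloring $c$ of $\ka\times\ka^+$ as a matrix with \emph{rows} $\xi<\ka$ and \emph{columns} $z<\ka^+$.

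\begin{definition}\label{def:relation}
Let $\ka$ be an infinite cardinal, $\theta$ a cardinal, and $\mu\leq\ka^+$ an ordinal. We write
$$
\binom{\mu'}{\ka}\to\binom{\mu}{\ka}_\theta,\qquad\text{where }\mu'=\ka^+,
$$
if for every $c:\ka\times\ka^+\lra\theta$ there are $H\seq\ka$ of size $\ka$ and $I\seq\ka^+$ of order type $\mu$ so that $c$ is constant on $H\times I$. The case $\mu=\ka^+$ is the \textbf{strong polarized relation} at $\ka$ for $\theta$ colors.

We call $H\times I$ a \textbf{full rectangle} if $H\in[\ka]^\ka$ and $I\in[\ka^+]^{\ka^+}$. We write $\binom{\ka^+}{\ka}\nrightarrow\sq{\ka^+}{\ka}_\theta$ if some $c:\ka\times\ka^+\lra\theta$ takes every value in $\theta$ on every full rectangle.
\end{definition}

Erd\H{o}s, Hajnal and Rado (\cite{EHR}) proved that the strong relation for two colors fails when $2^\ka=\ka^+$. Laver (\cite{LaverMA}) showed that it holds at $\om$ under $\mathsf{MA}_{\om_1}$. Garti and Shelah showed that it follows from $\mathfrak{s}_\ka>\ka^+$ for regular $\ka$, so that it can hold at a supercompact cardinal, and they forced it at singular cardinals; see \cite{GSstrong} and the survey \cite{GSopen}. Successor cardinals form the remaining class. The problem for them is studied in \cite{GartiAmenable} and, most recently, in Section 2 of \cite{GartiCubes}.

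The known positive results at $\om_1$ come close to the strong relation. Starting from a huge cardinal, Laver (\cite{LaverIdeal}) obtained $\binom{\om_2}{\om_1}\to\binom{\om_1}{\om_1}_\om$. Galvin announced, and Jones and Garti proved, the consistency of $\binom{\om_2}{\om_1}\to\binom{\mu}{\om_1}_\om$ for all $\mu<\om_2$; see \cite{GartiAmenable}. In the same paper, Garti forced the strong relation at $\om_1$ for a restricted class of colorings.

The negative results known to us rely on $2^\ka=\ka^+$ or on the presence of a special combinatorial object. For example, Prikry (\cite{Prikry}) forced a witness to $\binom{\om_2}{\om_1}\nrightarrow\binom{\om}{\om_1}_2$, and Galvin showed that a Kurepa tree gives $\binom{\om_2}{\om_1}\nrightarrow\binom{2}{\om_1}_\om$ (see \cite{GartiCubes}). Theorem \ref{thm:main} moves the hypothesis of Erd\H{o}s, Hajnal and Rado from $\ka$ down to its predecessor, where it puts no bound on $2^\ka$. By the positive results just quoted, the side $\ka^+$ of the rectangle in Theorem \ref{thm:omega} cannot be shortened when $\ka=\om_1$.
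\vspace{3mm}

Our approach loosely resembles the work of Ben-Neria and Gilton (\cite{BG}) on Club Stationary Reflection and the Special Aronszajn Tree Property. Two devices are central there. One is to cut an object off at a suitable model, make a choice in the transitive collapse under the guidance of a surjection, and pull the choice back. The other is \emph{anticipation}: the first stage of a construction is prepared for objects which appear only at the second stage. In \cite{BG} these devices produce forcing conditions. Our constructions produce colorings, and we do not rely on any theorem of that paper. The argument has three parts.

\textbf{(1) Reading a Row in a Collapse.} A column $z$ can recover $M\cap z$ from the ordinal $M\cap\ka$, for any suitable model $M$ containing $z$. It can therefore interpret a row $\xi$ as a position in $M\cap z$, and so as an ordinal $w<z$. Suppose that $\bk=\ka^+$. Then the rows of any set of size $\ka$ name unboundedly many ordinals $w$ in this way. This transfers the strong colorings of $\ka^+\times\ka^+$, which exist in $\zfc$, to $\ka\times\ka^+$.

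\textbf{(2) Anticipating the Columns.} Suppose that $\bk>\ka^+$. Then the rows can be too large to name anything. However, each small set of columns leaves a trace on each row, and a single function now bounds all of these traces. So each row can be given in advance a short list of traces, and it can be colored so as to split all of them. For $\ka=\om_1$ this yields a coloring of the kind which Prikry added by forcing.

\textbf{(3) Anticipating a Later Forcing.} A forcing extension has new sets of columns, which the coloring from (2) need not split. We therefore list instead the traces of the sets which are homogeneous for a strong coloring of $\ka^+$. Any name for a monochromatic full rectangle then gives rise to a large antichain.

\textbf{Structure of this work:} The rest of this section collects what we need about bounding functions, colorings, and models. Sections \ref{sec:guided}, \ref{sec:anticipation} and \ref{sec:preservation} carry out (1), (2) and (3), respectively. Section \ref{sec:final} derives the three theorems and ends with two questions.

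\subsection{Bounding Functions}

From now on, $\ka$ is a regular uncountable cardinal. ``For all large $\xi$'' means ``for all but boundedly many $\xi<\ka$''. For $f,g\in{}^\ka\ka$, we write $f<^*g$ if $f(\xi)<g(\xi)$ for all large $\xi$. The \emph{bounding number} $\bk$ is the least size of a $<^*$-unbounded subset of ${}^\ka\ka$. Diagonalization shows that $\bk\geq\ka^+$. In particular, there is always a $<^*$-increasing sequence $\la f_z:z<\ka^+\ra$. For any such sequence, the regularity of $\ka$ gives the following:
\begin{itemize}
\item[$(\dagger)$] if $F\seq\ka^+$ and $|F|<\ka$, then for all large $\xi$, the map $z\mapsto f_z(\xi)$ is strictly increasing on $F$.
\end{itemize}

The next lemma is a case of the theorem of Cummings and Shelah (\cite{CS}) that $\bk$ is unchanged when it is computed modulo clubs. We include the short proof.

\begin{lemma}\label{lemma:CS}
Suppose that $\bk=\ka^+$. Then there is a $<^*$-increasing sequence $\la f_z:z<\ka^+\ra$ so that for every $g\in{}^\ka\ka$ and all sufficiently large $y<\ka^+$, the set $\{\iota<\ka:g(\iota)<f_y(\iota)\}$ is stationary.
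\end{lemma}
\begin{proof}
Call a family of functions \emph{club-bounded} if there is a $g$ so that each member of the family is at most $g$ on some club. It suffices to find a family of size $\ka^+$ which is not club-bounded. For then we may choose $f_z$, by recursion, to be $<^*$-above the $z$-th member of this family and all earlier $f_y$.

Suppose that there is no such family. Let $\{h_z:z<\ka^+\}$ be $<^*$-unbounded, with each $h_z$ nondecreasing. We define clubs $D^n_z$ and functions $g_n$ by recursion on $n$, starting with $D^0_z=\ka$. Given the clubs $D^n_z$, let
$$
h^n_z(\al):=h_z\big(\min(D^n_z\setminus(\al+1))\big).
$$
Choose $g_n$ and clubs $D^{n+1}_z\seq D^n_z$ so that $h^n_z\leq g_n$ on $D^{n+1}_z$, for each $z$. Finally, let $g(\xi):=\sup\{g_n(\al)+1:n<\om,\ \al\leq\xi\}$.

Fix $z$, and fix $\xi\geq\min\bigcap_nD^n_z$. The ordinals $\al_n:=\max(D^n_z\cap(\xi+1))$ do not increase with $n$, so $\al_n=\al_{n+1}$ for some $n$. The next point of $D^n_z$ after $\al_n$ is above $\xi$, and $\al_n\in D^{n+1}_z$. Therefore
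$$
h_z(\xi)\leq h^n_z(\al_n)\leq g_n(\al_n)<g(\xi).
$$
Thus $h_z<^*g$ for all $z$, a contradiction.
\end{proof}

\subsection{Colorings and Models}

We use four results from the literature. The first is due to Shelah for uncountable $\ka$; Rinot and Todor\v{c}evi\'c (\cite{RT}) give a uniform proof for all regular $\ka$.

\begin{theorem}\label{thm:rectangular}
There is a function $o:[\ka^+]^2\lra\ka^+$ so that for all unbounded $X,Y\seq\ka^+$ and all $\tau<\ka^+$, there are $w\in X$ and $z\in Y$ with $w<z$ and $o(w,z)=\tau$.
\end{theorem}

\begin{theorem}\label{thm:classical}
Let $\lam$ be an infinite cardinal and $\ka=\lam^+$.
\begin{enumerate}
\item (Milner and Rado, \cite{MR}) Every ordinal below $\ka$ can be partitioned into sets $X_n$, for $n<\om$, so that $\otp(X_n)\leq\lam^n$ (ordinal exponentiation).
\item (Erd\H{o}s and Rado; see \cite{BHT}, Theorem 2.3) If $2^\lam=\ka$, then every $2$-coloring of $[\ka^+]^2$ has a homogeneous set of size $\ka^+$ in the first color or one of size $\ka$ in the second.
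\item (Hajnal, \cite{Hajnal}) If $s:\ka\lra[\ka]^{<\lam}$, then there is a $Y\in[\ka]^\ka$ so that $\al\notin s(\be)$ for all distinct $\al,\be\in Y$.
\end{enumerate}
\end{theorem}

\begin{notation}\label{notation:fixed}
Fix $o$ as in Theorem \ref{thm:rectangular}. For each nonzero $z<\ka^+$, fix a surjection $e_z:\ka\lra z$. We interpret $e_0[\iota]$ as $\emptyset$.
\end{notation}

\begin{definition}\label{def:suitable}
Let $P\in H(\ka^{++})$ be a parameter. A model $M\prec H(\ka^{++})$ is \textbf{$P$-suitable} if $|M|<\ka$, $M\cap\ka\in\ka$, and $M$ contains $P$, $o$, and $\la e_z:0<z<\ka^+\ra$ as elements.
\end{definition}

By considering a continuous chain of models, we see that for every $P$ and every stationary $S\seq\ka$, there is a $P$-suitable $M$ with $M\cap\ka\in S$. If $M$ is suitable and $\iota=M\cap\ka$, then by elementarity,
\begin{equation}\label{eq:trace}
M\cap z=e_z[\iota]\quad\text{for all }z\in M\cap\ka^+.
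\end{equation}

\section{Colorings Guided by a Collapse}\label{sec:guided}

In this section we deal with the case $\bk=\ka^+$. We do not assume that $\ka$ is a successor, and we make no assumption on cardinal arithmetic.

\begin{proposition}\label{prop:guided}
Suppose that $\ka$ is regular and uncountable and that $\bk=\ka^+$. Then $\binom{\ka^+}{\ka}\nrightarrow\sq{\ka^+}{\ka}_{\ka^+}$.
\end{proposition}

We first put the property of $o$ into the form in which we will use it.

\begin{lemma}\label{lemma:tail}
Let $I\seq\ka^+$ be unbounded, and let $\tau<\ka^+$. Then there is a $\ga<\ka^+$ so that for every $w\in[\ga,\ka^+)$, the set $\{z\in I:w<z\text{ and }o(w,z)=\tau\}$ is unbounded in $\ka^+$.
\end{lemma}
\begin{proof}
Suppose not. Then there is an unbounded $X\seq\ka^+$, and for each $w\in X$ an ordinal $b(w)\in(w,\ka^+)$, so that $o(w,z)\neq\tau$ for all $z\in I\setminus b(w)$. By recursion on $i<\ka^+$, choose $w_i\in X$ above all earlier $z_j$, and then choose $z_i\in I\setminus b(w_i)$. If $w_i<z_j$, then $i\leq j$. Hence $z_j\geq b(w_i)$, and so $o(w_i,z_j)\neq\tau$. The sets $\{w_i:i<\ka^+\}$ and $\{z_i:i<\ka^+\}$ now contradict the choice of $o$.
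\end{proof}

For the rest of the section, fix a sequence $\vec f=\la f_z:z<\ka^+\ra$ as in Lemma \ref{lemma:CS}. For each $z<\ka^+$, let
$$
D_z:=\{\iota<\ka:f_z[\iota]\seq\iota\}.
$$
This is a club which contains $0$.

\begin{definition}\label{def:pointer}
Let $\xi<\ka$ and $z<\ka^+$, and set $\iota:=\max(D_z\cap(\xi+1))$. The \textbf{ordinal named by $\xi$ at $z$}, denoted $w_z(\xi)$, is the least $w\in e_z[\iota]$ so that $f_w(\iota)>\xi$. If there is no such $w$, then $w_z(\xi)$ is undefined.
\end{definition}

The point of the definition is that all sufficiently high columns of a suitable model agree about the ordinal which a row names, provided that the row is not too large.

\begin{lemma}\label{lemma:agree}
Let $M$ be $\vec f$-suitable, and let $\iota=M\cap\ka$.
\begin{enumerate}
\item The map $w\mapsto f_w(\iota)$ is strictly increasing on $M\cap\ka^+$.
\item Suppose that $y\in M\cap\ka^+$ and $\iota\leq\xi<f_y(\iota)$. Let $w$ be the least element of $M\cap\ka^+$ with $f_w(\iota)>\xi$. Then $w_z(\xi)=w$ for all $z\in M\cap\ka^+$ above $y$.
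\end{enumerate}
\end{lemma}
\begin{proof}
If $w<w'$ are in $M\cap\ka^+$, then some ordinal in $M\cap\ka=\iota$ witnesses that $f_w<^*f_{w'}$. This gives (1).

For (2), fix $z\in M\cap\ka^+$ above $y$. Since $f_z\in M$, we have $\iota\in D_z$. Any element of $D_z$ above $\iota$ is greater than $f_z(\iota)$, and $f_z(\iota)>f_y(\iota)>\xi$ by (1). Therefore $\iota=\max(D_z\cap(\xi+1))$. By (\ref{eq:trace}), $e_z[\iota]=M\cap z$, and this set contains $w$ because $w\leq y$. It follows that $w_z(\xi)=w$.
\end{proof}

\begin{remark}
The motivating case is that of the canonical functions $f_w(\iota)=\otp(e_w[\iota])$. For these, $w\mapsto f_w(\iota)$ is the transitive collapse $\pi_M$ of $M\cap\ka^+$, and the ordinal $w$ in the lemma is $\pi_M^{-1}(\xi+1)$. In general, $w\mapsto f_w(\iota)$ is a stretched copy of the collapse, chosen to be long enough to reach into any given set of $\ka$ rows.
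\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:guided}]
Define $c:\ka\times\ka^+\lra\ka^+$ by
$$
c(\xi,z):=\begin{cases}
o(w_z(\xi),z) & \text{if }w_z(\xi)\text{ is defined,}\\
0 & \text{otherwise.}
\end{cases}
$$
Fix a full rectangle $H\times I$ and a color $\tau<\ka^+$. Let $\ga$ be given by Lemma \ref{lemma:tail} for $I$ and $\tau$. For $\iota<\ka$, let $g(\iota)$ be the least element of $H$ which is at least $\max\{\iota,f_\ga(\iota)\}$. By the choice of $\vec f$, there is a $y\in(\ga,\ka^+)$ so that
$$
S:=\{\iota<\ka:g(\iota)<f_y(\iota)\}
$$
is stationary. Let $M$ be a $\la\vec f,I,\tau,\ga,y\ra$-suitable model with $\iota:=M\cap\ka\in S$, and set $\xi:=g(\iota)$. Then $\xi\in H$, $\iota\leq\xi$, and
$$
f_\ga(\iota)\leq\xi<f_y(\iota).
$$

Let $w$ be the least element of $M\cap\ka^+$ with $f_w(\iota)>\xi$. By Lemma \ref{lemma:agree}(1), $\ga<w\leq y$. Hence there are unboundedly many $z\in I$ with $o(w,z)=\tau$. Since $w,y,I,\tau$ and $o$ are all in $M$, we may find such a $z$ in $M$ and above $y$. By Lemma \ref{lemma:agree}(2), $w_z(\xi)=w$. Thus $(\xi,z)\in H\times I$ and $c(\xi,z)=\tau$.
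\end{proof}

\begin{corollary}\label{cor:b}
If $\ka$ is regular and uncountable and $\binom{\ka^+}{\ka}\to\binom{\ka^+}{\ka}_2$, then $\bk>\ka^+$.
\end{corollary}

The corollary fails at $\om$, since the strong relation holds in Shelah's model of $\mathfrak{b}=\om_1<\mathfrak{s}$ (\cite{ShelahBS}). Its closest predecessor is the theorem of Raghavan and Shelah (\cite{RS}) that $\mathfrak{s}_\ka\leq\bk$ for regular uncountable $\ka$. That theorem draws the same conclusion from the hypothesis $\mathfrak{s}_\ka>\ka^+$, which implies the strong relation.

\section{Coloring with Anticipation}\label{sec:anticipation}

We now turn to the other case. Throughout this section and the next, we assume that $\ka=\lam^+$ and $\bk>\ka^+$, and we fix any $<^*$-increasing sequence $\la f_z:z<\ka^+\ra$.

The following lemma provides the lists described in the introduction.

\begin{lemma}\label{lemma:anticipate}
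Suppose that $2^\lam=\ka$. Let $\Si$ be a set of size $\ka$, and let $\si_z:\ka\lra\Si$ for each $z<\ka^+$. Then there is a sequence $\la\mathcal{A}_\xi:\xi<\ka\ra$ so that
\begin{enumerate}
\item each $\mathcal{A}_\xi$ is a family of at most $\lam$ many subsets of $\Si$;
\item if $F\in[\ka^+]^\lam$, then $\{\si_z(\xi):z\in F\}\in\mathcal{A}_\xi$ for all large $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\ka^\lam=\ka$ and $(\ka^+)^\lam=\ka^+$. Enumerate $[\Si]^{\leq\lam}$ as $\la B_\eta:\eta<\ka\ra$. For $F\in[\ka^+]^\lam$, define $t_F\in{}^\ka\ka$ so that
$$
B_{t_F(\xi)}=\{\si_z(\xi):z\in F\}.
$$
There are only $\ka^+$ many functions $t_F$, so some $\psi\in{}^\ka\ka$ is $<^*$-above all of them. Set $\mathcal{A}_\xi:=\{B_\eta:\eta<\psi(\xi)\}$.
\end{proof}

\begin{proposition}\label{prop:split}
Suppose that $2^\lam=\ka$. Then there is a $d:\ka\times\ka^+\lra\ka$ so that for every $F\in[\ka^+]^\lam$ and every $\eta<\ka$, for all large $\xi$ there is a $z\in F$ with $d(\xi,z)=\eta$. Consequently, $\binom{\ka^+}{\ka}\nrightarrow\sq{\ka^+}{\ka}_{\ka^+}$.
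\end{proposition}
\begin{proof}
Apply Lemma \ref{lemma:anticipate} with $\Si=\ka$ and $\si_z=f_z$. Fix $\xi<\ka$. There are at most $\lam$ many pairs $(B,\eta)$ with $B\in\mathcal{A}_\xi$, $|B|=\lam$, and $\eta\leq\xi$. By a recursion of length at most $\lam$, we may choose pairwise distinct points $x_{B,\eta}\in B$, one for each pair. Let $g_\xi:\ka\lra\ka$ be any function with $g_\xi(x_{B,\eta})=\eta$ for all of these pairs. Now define
$$
d(\xi,z):=g_\xi(f_z(\xi)).
$$
Given $F$ and $\eta$, for all large $\xi$ we have $\eta\leq\xi$, and the set $B:=\{f_z(\xi):z\in F\}$ belongs to $\mathcal{A}_\xi$. By $(\dagger)$, for all large $\xi$ it also has size $\lam$. If $z\in F$ is such that $f_z(\xi)=x_{B,\eta}$, then $d(\xi,z)=\eta$.

For the last assertion, let $c(\xi,z):=e_z(d(\xi,z))$ for $z>0$, and let $c(\xi,0):=0$. Fix a full rectangle $H\times I$ and a color $\tau<\ka^+$. Each $z\in I$ above $\tau$ has $\tau$ in the range of $e_z$. So there are $\eta<\ka$ and $F\in[I\setminus(\tau+1)]^\lam$ with $e_z(\eta)=\tau$ for all $z\in F$. For any sufficiently large $\xi\in H$, there is a $z\in F$ with $d(\xi,z)=\eta$, and hence $c(\xi,z)=\tau$.
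\end{proof}

Without the assumption $2^\lam=\ka$ we cannot list the traces, but we can still anticipate their suprema. This is enough for countably many colors.

\begin{proposition}\label{prop:omega}
There is a $c:\ka\times\ka^+\lra\om$ so that for every $F\seq\ka^+$ of order type $\lam^\om$ (ordinal exponentiation) and all large $\xi$, $c$ is not constant on $\{\xi\}\times F$.
\end{proposition}
\begin{proof}
Since $\bk>\ka^+$, there is a $\varphi\in{}^\ka\ka$ with $f_z<^*\varphi$ for all $z<\ka^+$. By Theorem \ref{thm:classical}(1), partition each $\varphi(\xi)$ into sets $X^\xi_n$ with $\otp(X^\xi_n)\leq\lam^n$. Let $c(\xi,z):=n$ if $f_z(\xi)\in X^\xi_n$, and let $c(\xi,z):=0$ if $f_z(\xi)\geq\varphi(\xi)$.

Let $F$ have order type $\lam^\om$, so that $|F|=\lam$. By $(\dagger)$ and the regularity of $\ka$, for all large $\xi$ the map $z\mapsto f_z(\xi)$ is a strictly increasing function from $F$ into $\varphi(\xi)$. Its range has order type $\lam^\om$, and so is not contained in any single $X^\xi_n$.
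\end{proof}

\section{Anticipating Forcing with the Chain Condition}\label{sec:preservation}

In addition to the assumptions of Section \ref{sec:anticipation}, we now assume that $2^\lam=\ka$. We follow the Jerusalem convention, so $q\geq p$ means that $q$ extends $p$. Our goal is the following.

\begin{proposition}\label{prop:indestructible}
There is a $c:\ka\times\ka^+\lra 2$ so that every $\ka$-c.c.\ poset forces that $c$ is not constant on any full rectangle.
\end{proposition}

Define $\bar o:[\ka^+]^2\lra 2$ by $\bar o(y,z):=\min\{o(y,z),1\}$. For $\ep<2$, we call a subset of $\ka^+$ \emph{$\ep$-homogeneous} if $\bar o$ takes the value $\ep$ on all of its pairs. By the choice of $o$, no set of size $\ka^+$ is homogeneous in either color. Theorem \ref{thm:classical}(2) therefore gives:
\begin{itemize}
\item[$(\ddagger)$] for each $\ep<2$, every subset of $\ka^+$ of size $\ka^+$ has an $\ep$-homogeneous subset of size $\ka$.
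\end{itemize}

We want each late row to have color $\ep$ almost everywhere on each $\ep$-homogeneous set of size $\lam$. The traces used in Proposition \ref{prop:split} are too coarse for this, since sets of opposite colors might have the same trace. So we first define traces from which $\bar o$ can be read.

\begin{definition}\label{def:signature}
Let $\Si:=\ka\times[\ka]^{\leq\lam}$, a set of size $\ka$. Give a pair of distinct elements $(\al,a),(\be,b)$ of $\Si$ with $\al\leq\be$ the color $1$ if $\al<\be$ and $\al\in b$, and the color $0$ otherwise. We define $\ep$-homogeneous subsets of $\Si$ with respect to this coloring.

For $\xi<\ka$ and $z<\ka^+$, let $\iota(\xi,z)$ be the largest $\iota\leq\xi$ so that $y\mapsto f_y(\xi)$ is injective on $e_z[\iota]$. This exists because the set of such $\iota$ is closed and contains $0$. The \textbf{signature of $z$ at $\xi$} is $\si_z(\xi):=(f_z(\xi),a_z(\xi))\in\Si$, where
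$$
a_z(\xi):=\{f_y(\xi):y\in e_z[\iota(\xi,z)]\text{ and }\bar o(y,z)=1\}.
$$
\end{definition}

\begin{lemma}\label{lemma:signature}
Let $F\in[\ka^+]^\lam$. Then for all large $\xi$, the map $z\mapsto\si_z(\xi)$ is injective on $F$, and for all $y<z$ in $F$, the pair $\{\si_y(\xi),\si_z(\xi)\}$ has color $\bar o(y,z)$.
\end{lemma}
\begin{proof}
Choose $\iota<\ka$ so that $F\cap z\seq e_z[\iota]$ for all $z\in F$. By $(\dagger)$, for all large $\xi\geq\iota$, the map $y\mapsto f_y(\xi)$ is strictly increasing on $F\cup\bigcup_{z\in F}e_z[\iota]$.

Fix such a $\xi$, and fix $y<z$ in $F$. Then $f_y(\xi)<f_z(\xi)$. Also $\iota(\xi,z)\geq\iota$, so $y\in e_z[\iota(\xi,z)]$. Since $y'\mapsto f_{y'}(\xi)$ is injective on this set, $f_y(\xi)\in a_z(\xi)$ if and only if $\bar o(y,z)=1$.
\end{proof}

\begin{lemma}\label{lemma:separate}
There is a $c:\ka\times\ka^+\lra 2$ so that for each $\ep<2$ and each $\ep$-homogeneous $F\in[\ka^+]^\lam$, for all large $\xi$,
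$$
|\{z\in F:c(\xi,z)\neq\ep\}|<\lam.
$$
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma:anticipate} to the signatures. Fix $\xi<\ka$, and enumerate the homogeneous members of $\mathcal{A}_\xi$ of size $\lam$ as $\la B_i:i<\nu\ra$, where $\nu\leq\lam$. Let $\ep_i$ be the color of $B_i$. Define $g_\xi:\Si\lra 2$ by setting $g_\xi(s):=\ep_i$ for the least $i$ with $s\in B_i$, and $g_\xi(s):=0$ if there is no such $i$.

If $\ep_j\neq\ep_i$, then $B_j$ and $B_i$ have at most one element in common. Therefore $g_\xi$ takes the value $\ep_i$ at all but at most $|i|$ many points of $B_i$, and $|i|<\lam$.

Now let $c(\xi,z):=g_\xi(\si_z(\xi))$, and suppose that $F\in[\ka^+]^\lam$ is $\ep$-homogeneous. By Lemmas \ref{lemma:anticipate} and \ref{lemma:signature}, for all large $\xi$, the map $z\mapsto\si_z(\xi)$ is a bijection from $F$ onto an $\ep$-homogeneous member of $\mathcal{A}_\xi$. The conclusion follows.
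\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indestructible}]
Let $c$ be as in Lemma \ref{lemma:separate}, and let $\Q$ be $\ka$-c.c. Note that $\Q$ preserves $\ka$ and $\ka^+$. Suppose for a contradiction that $\ep<2$ and that $p\in\Q$ forces that $c$ has the constant value $1-\ep$ on the full rectangle $\dot H\times\dot I$.

Let $J$ be the set of $z<\ka^+$ for which some $p_z\geq p$ forces that $z\in\dot I$. Then $J$ is unbounded in $\ka^+$. By $(\ddagger)$, there is an $\ep$-homogeneous set $\{z_\be:\be<\ka\}\seq J$, enumerated without repetitions.

Fix $\be\in[\lam,\ka)$. The set $\{z_\al:\al<\be\}$ is $\ep$-homogeneous and has size $\lam$, and $p$ forces that $\dot H$ is unbounded in $\ka$. So by Lemma \ref{lemma:separate}, we may choose $q_\be\geq p_{z_\be}$ and $\xi_\be<\ka$ so that $q_\be\Vdash\xi_\be\in\dot H$ and so that
$$
s(\be):=\{\al<\be:c(\xi_\be,z_\al)\neq\ep\}
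$$
has size less than $\lam$. By Theorem \ref{thm:classical}(3), there is a $Y\seq[\lam,\ka)$ of size $\ka$ so that $\al\notin s(\be)$ whenever $\al<\be$ are in $Y$.

For such $\al$ and $\be$, we have $c(\xi_\be,z_\al)=\ep$. However, a common extension of $q_\al$ and $q_\be$ would extend $p$ and force that $(\xi_\be,z_\al)\in\dot H\times\dot I$. Thus $\{q_\be:\be\in Y\}$ is an antichain of size $\ka$, a contradiction.
\end{proof}

\section{Putting it all Together}\label{sec:final}

We now drop the standing assumptions of the last two sections. Let $\ka=\lam^+$. Since $\bk\geq\ka^+$, each proof has two cases.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\bk=\ka^+$, apply Proposition \ref{prop:guided}. If $\bk>\ka^+$, apply Proposition \ref{prop:split}. To obtain a witness with two colors, replace every nonzero color by $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cc}]
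Let $\Q$ be $\ka$-c.c. If $\bk>\ka^+$ in the ground model, apply Proposition \ref{prop:indestructible}.

Suppose that $\bk=\ka^+$. By the chain condition, $\ka$ and $\ka^+$ remain regular, and every function from $\ka$ to $\ka$ in the extension is bounded pointwise by one in the ground model. Hence an unbounded family from the ground model remains unbounded, and $\bk=\ka^+$ still holds. Now apply Proposition \ref{prop:guided} in the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
If $\bk=\ka^+$, then by Proposition \ref{prop:guided} even the relation for two colors fails. If $\bk>\ka^+$, let $c$ be as in Proposition \ref{prop:omega}. Given a full rectangle $H\times I$, let $F$ consist of the first $\lam^\om$ elements of $I$. Then $c$ is not constant on $\{\xi\}\times F$ for any sufficiently large $\xi\in H$.
\end{proof}

Laver's positive relation comes from a countably complete ideal on $\om_1$ so that, among any $\om_2$ positive sets, there are $\om_2$ of which any countably many have positive intersection. The last theorem shows that one cannot ask for all of them to meet in a large set.

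\begin{corollary}\label{cor:ideal}
Let $\ka$ be a successor cardinal, and let $\mathcal{I}$ be a proper, countably complete ideal on $\ka$. Then there is a sequence $\la A_z:z<\ka^+\ra$ of $\mathcal{I}$-positive sets so that $|\bigcap_{z\in I}A_z|<\ka$ for every $I\in[\ka^+]^{\ka^+}$.
\end{corollary}
\begin{proof}
Let $c$ witness Theorem \ref{thm:omega}. For each $z$, choose $n_z<\om$ so that $A_z:=\{\xi<\ka:c(\xi,z)=n_z\}$ is $\mathcal{I}$-positive. Suppose that $I$ has size $\ka^+$ and that $H:=\bigcap_{z\in I}A_z$ has size $\ka$. Shrink $I$ to a set of size $\ka^+$ on which $n_z$ is constant. Then $c$ is constant on $H\times I$, a contradiction.
\end{proof}

Two questions are left by this work.

\begin{question}
Is $\binom{\om_2}{\om_1}\to\binom{\om_2}{\om_1}_2$ consistent with the failure of $\ch$?
\end{question}

By Theorem \ref{thm:cc} and Corollary \ref{cor:b}, a model of this relation must satisfy $\mathfrak{b}_{\om_1}>\om_2$ and cannot be a c.c.c.\ extension of a model of $\ch$. By Theorem \ref{thm:omega}, the relation would not extend from finitely many colors to countably many.

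\begin{question}
Does $\zfc$ refute the strong polarized relation for two colors at $\lam^+$ when $\lam$ is a singular strong limit cardinal?
\end{question}

By Theorem \ref{thm:main}, the relation can hold there only if the Singular Cardinal Hypothesis fails at $\lam$.

\end{document}
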